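\documentclass[12pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pp}{\mathfrak p}
\newcommand{\EE}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\damp}{\mathcal D_\alpha}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\kin}{\eta_{\mathrm{kin}}}
\newcommand{\pot}{\eta_{\mathrm{int}}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title{A short proof of time-asymptotic self-similarity\\
for the damped compressible Euler equations\\ on the real line}
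\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Eiter and Schindler showed that weak solutions to the one-dimensional Euler
equations with friction approach a sufficiently flat similarity profile of the
porous medium equation at an explicit rate. We give a short proof of their
theorem under the same hypotheses. The entropy relative to the profile differs
from the given entropy by an affine function with rapidly decaying
coefficients, and these coefficients are admissible test functions. Hence no
relative entropy theory for general reference states and no approximation of
the profile is needed. We also establish the stated prefactor
$\ee^{\mu/2}$, for which the original argument only yields $\ee^{2\mu}$,
and we slightly sharpen both decay estimates.
\end{abstract}

\section{Introduction}

A gas with density $\wt\rho\geq0$ and momentum $\wt m$ that moves along the
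real line against a friction force obeys
\begin{equation}\label{eq:Euler.original}
\wt\rho_t+\wt m_x=0,\qquad
\wt m_t+\Big(\frac{\wt m^2}{\wt\rho}+\pp(\wt\rho)\Big)_x=-\alpha\wt m .
\end{equation}
Here $\alpha\geq 0$, and the pressure $\pp\in C([0,\infty))\cap C^1(0,\infty)$
satisfies $\pp'>0$. The main example is
\begin{equation}\label{eq:gamma}
\pp(z)=kz^\gamma,\qquad k>0,\quad\gamma\geq1 .
\end{equation}
The internal energy $h$ solves $zh'(z)-h(z)=\pp(z)$, so that $zh''(z)=\pp'(z)$.
For~\eqref{eq:gamma} we take $h=\pp/(\gamma{-}1)$ if $\gamma>1$ and
$h(z)=kz\log z$ if $\gamma=1$. At $x=\pm\infty$ the gas is at rest and has
prescribed densities $\rho_\pm$.

For large times friction dominates inertia, and one expects the density to
follow a self-similar solution of the porous medium equation. For smooth
solutions this goes back to Hsiao and Liu~\cite{HL92}; see~\cite{Nis96} for
improved rates and~\cite{HP06} for bounded entropy solutions with vacuum.
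Lattanzio and Tzavaras~\cite{LT13} compared~\eqref{eq:Euler.original} with the
porous medium equation by the relative entropy method of Dafermos~\cite{Daf79}
and DiPerna~\cite{DiP79}. Eiter and Schindler~\cite{ES25} combined this
comparison with the variables
\[
\tau=\log(1{+}t),\qquad y=\frac{x}{\sqrt{1{+}t}},\qquad
\rho(\tau,y)=\wt\rho(t,x),\qquad n(\tau,y)=\sqrt{1{+}t}\;\wt m(t,x),
\]
a scaling that had been applied to damped wave equations in~\cite{GR98}.
With the abbreviations $u:=n/\rho$ and $\LL:=\partial_\tau+\frac12$, the system
becomes
\begin{equation}\label{eq:Euler}
\LL\rho+\big(n-\tfrac y2\rho\big)_y=0,\qquad
n_\tau+\big(n(u-\tfrac y2)+\ee^\tau\pp(\rho)\big)_y=-\alpha\ee^\tau n ,
\end{equation}
and the expected limit is the profile $(\rho^*,n^*)$ determined by
\begin{equation}\label{eq:profile}
n^*_y=\tfrac y2\rho^*_y,\qquad \alpha n^*=-\pp(\rho^*)_y,\qquad
\lim_{y\to\pm\infty}(\rho^*,n^*)(y)=(\rho_\pm,0).
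\end{equation}
Their main result \cite[Thm.~2.3]{ES25} is an explicit bound for the entropy
relative to this profile, valid for large data and in the presence of vacuum.

The proof in~\cite{ES25}, which is the only one we know, rests on a relative
entropy inequality for general time-dependent reference pairs. That inequality
is derived twice, once for each of two entropy conditions. The derivation uses
a criterion for exchanging reference states, coercivity estimates in sums of
Lebesgue spaces, and a truncation of the reference pair, after which one has to
pass to the limit in the residuals and in the nonlinear error terms.

We show that the convergence theorem needs none of these steps. Changing the
reference state changes the relative entropy by an \emph{affine} function of
$(\rho,n)$, whose evolution is given by~\eqref{eq:Euler} itself. For the
profile, the coefficients of this function decay rapidly, while
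$\rho$, $n$, $\rho u^2$ and $\pp(\rho)$ are bounded by a constant plus an
integrable function. So a cut-off can be removed by dominated convergence in
two identities that are linear in the test function. All algebra is done
afterwards, once, and with the exact profile. Finally, adding a multiple of
$\ee^{-\tau/2}$ to the relative entropy makes the resulting differential
inequality homogeneous, and both decay estimates are read off from this one
quantity.

The method is still that of relative entropy. The form of the
inequality~\eqref{eq:relent} is taken from~\cite{LT13,ES25}. Deriving such an
inequality from a global energy inequality by testing is the approach
of~\cite{FJN12}, and it appears with compactly supported test functions in
\cite[Lem.~3.12, Rem.~5.4]{ES25}. That the local entropy condition implies the
global one was noted in \cite[Rem.~3.10]{ES25} as a consequence of the general
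inequality; we prove it directly. No result of~\cite{ES25} is used below. We do
not discuss weak-strong uniqueness or the multi-dimensional problem, which are
also studied there.

One point requires an argument that has no counterpart in~\cite{ES25}. The
theorem is stated there with a prefactor $\ee^{\mu/2}$, where $\mu$ depends on
the profile. In \cite[Sect.~4.2]{ES25} this exponent comes from
$\int_0^\infty\mu\ee^{-\tau/2}\dd\tau$, whose value is however $2\mu$. The rate
of convergence is unaffected. We prove the theorem with the stated prefactor by
exploiting the friction term. Lemmas~\ref{lem:cubic} and~\ref{lem:refined}
serve only this purpose and can be skipped if one is content with $\ee^{2\mu}$.

Section~\ref{sec:results} contains the solution concept and the statements.
The relative entropy inequality is obtained in Section~\ref{sec:relent}, and
the decay estimates follow in Section~\ref{sec:conv}.

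\section{Convergence results}\label{sec:results}

All evolution equations and inequalities are meant weakly and include the
initial data. Thus, for locally integrable functions, $f_\tau+j_y\leq\sigma$
stands for
\[
-\int_0^\infty\!\!\!\int_\R\chi_\tau f+\chi_y j\dd y\dd\tau
\leq\int_\R\chi(0,y)f_0\dd y+\int_0^\infty\!\!\!\int_\R\chi\sigma\dd y\dd\tau
\]
for all $0\leq\chi\in C_c^\infty([0,\infty)\times\R)$, where $f_0$ is the
expression $f$ evaluated at $\tau=0$ and $(\rho,n)=(\rho_0,n_0)$. By density,
$\chi\in C^1_c$ is allowed. Equations are understood in the same way, and so are
relations between functions in $L^1_\loc([0,\infty))$, which are tested with
$\varphi=\varphi(\tau)$. Recall that if $X'\leq Y$ in this sense, then
$X-\int_0^\tau Y$ agrees a.e.\ with a nonincreasing function bounded above by
$X_0$. For smooth $f$, an integrating factor therefore gives
\begin{equation}\label{eq:Gronwall}
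\LL X\leq fX\quad\Longrightarrow\quad
X(\tau)\leq X_0\exp\Big(-\frac\tau2+\int_0^\tau f\dd\tau'\Big)
\quad\text{for a.a. }\tau>0 .
\end{equation}

\begin{definition}\label{def:weak}
Let $\rho_0,n_0\in L^1_\loc(\R)$ with $\rho_0\geq0$. A \emph{weak solution} is
a pair $(\rho,n)$ with $\rho\geq0$ and
$\rho,\,n,\,n^2/\rho,\,\pp(\rho)\in L^1_\loc([0,\infty)\times\R)$ that
satisfies~\eqref{eq:Euler}. In particular, $n=0$ a.e.\ on $\{\rho=0\}$, and we
put $u=0$ there.
\end{definition}

The entropy and its flux are $\eta=\frac12\ee^{-\tau}\rho u^2+h(\rho)$ and
$q=u(\eta+\pp(\rho))$. With the convention $0/0=0$, the relative quantities are
\begin{align}
h(\rho\,|\,\ol\rho)&=h(\rho)-h(\ol\rho)-h'(\ol\rho)(\rho-\ol\rho)
=h(\rho)-h'(\ol\rho)\rho+\pp(\ol\rho),\label{eq:hrel}\\
\eta(\tau;\rho,n\,|\,\ol\rho,\ol n)
&=\tfrac12\ee^{-\tau}\rho\,(u-\ol n/\ol\rho)^2+h(\rho\,|\,\ol\rho),\notag
\end{align}
and $\EE(\tau;\rho,n\,|\,\ol\rho,\ol n)$ is the integral of the latter over
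$y\in\R$. Let $\hat\rho=\rho_-$ on $(-\infty,0)$ and $\hat\rho=\rho_+$ on
$[0,\infty)$. For $\ol\rho=\ol\rho(y)$ we set
\begin{equation}\label{eq:F}
F[\ol\rho]:=h'(\ol\rho)_y\big(\tfrac y2(\rho-\ol\rho)-n\big)
=-h'(\ol\rho)_y\big(n-\tfrac y2\rho\big)-\tfrac y2\pp(\ol\rho)_y .
\end{equation}
The two entropy conditions of~\cite{ES25} read as follows.
\begin{enumerate}[label=\textbf{(E\arabic*)}]
\item\label{E1}
The functions $\rho$ and $u$ are bounded on $(0,T)\times\R$ for each $T>0$, and
\begin{equation}\label{eq:E1}
\LL\eta+\big(q-\tfrac y2\eta\big)_y+\alpha\rho u^2\leq0 .
\end{equation}
\item\label{E2}
For some $\rho_\infty\in C^1(\R)$ that equals $\hat\rho$ outside a bounded set,
\begin{equation}\label{eq:E2}
\LL\,\EE(\tau;\rho,n\,|\,\rho_\infty,0)+\alpha\int_\R\rho u^2\dd y
\leq\int_\R F[\rho_\infty]\dd y .
\end{equation}
\end{enumerate}
It is part of~\ref{E2} that its terms are defined, that is, $\rho_\infty\geq0$,
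$h'(\rho_\infty)\in C^1(\R)$ (which is automatic if $\rho_\infty>0$), and
$\EE(\cdot\,;\rho,n\,|\,\rho_\infty,0)\in L^1_\loc([0,\infty))$.

The only result we quote is the existence of the profile.

\begin{theorem}[\cite{vDP77}, see also \cite{HL92}]\label{thm:profile}
If $\pp$ is given by~\eqref{eq:gamma} and $\alpha,\rho_\pm>0$,
then~\eqref{eq:profile} has a unique solution. It is smooth, and $\rho^*$ is
monotone.
\end{theorem}

We associate with it the function
$R^*:=-\frac y2n^*_y-\frac12n^*+\big((n^*)^2/\rho^*\big)_y$ and the constants
\[
\theta:=\max\{2,\gamma{-}1\}\big\|[\tfrac1\alpha h'(\rho^*)_{yy}]_+\big\|_\infty,
\quad
\mu:=\Big\|\frac{|R^*|}{2k(\rho^*)^\gamma}+\frac{3|R^*|}{2\rho^*}\Big\|_\infty,
\quad K:=\int_\R|R^*|\dd y,
\]
where $[\,\cdot\,]_+$ is the positive part. If $\rho_+=\rho_-$, the profile is
$(\rho^*,n^*):=(\hat\rho,0)$, for any $\pp$ and $\alpha$. In both cases we write
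\[
\EE(\tau):=\EE(\tau;\rho(\tau),n(\tau)\,|\,\rho^*,n^*),\qquad
\damp(\tau):=\alpha\int_\R\rho\,\Big|u-\frac{n^*}{\rho^*}\Big|^2\dd y,
\]
and $\EE_0:=\EE(0;\rho_0,n_0\,|\,\rho^*,n^*)$. The main theorem is the following.

\begin{theorem}\label{thm:main}
Assume~\eqref{eq:gamma}, $\alpha>0$, $\rho_\pm>0$ and $\rho_+\neq\rho_-$. Let
$(\rho,n)$ be a weak solution with $\EE(0;\rho_0,n_0\,|\,\hat\rho,0)<\infty$
for which~\ref{E1} or~\ref{E2} holds. Then $\EE_0<\infty$, and
\begin{equation}\label{eq:main}
Z(\tau):=\EE(\tau)+\frac K\theta\,\ee^{-\tau/2}
\leq\ee^{-(\frac12-\theta)\tau+\frac12\mu}\Big(\EE_0+\frac K\theta\Big)
\qquad\text{for a.a. }\tau>0 .
\end{equation}
If $\theta<\frac12$, then $\EE(\tau)\to0$ as $\tau\to\infty$ outside a null
set, and
\begin{equation}\label{eq:main.diss}
\int_\tau^\infty\damp\dd\tau'
\leq\ee^{-(\frac12-\theta)\tau+\frac12\mu}\Big(\EE_0+\frac K\theta\Big)
\qquad\text{for a.a. }\tau>0\text{ with }\tau\geq2\log\frac{2\mu}{1-2\theta}.
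\end{equation}
\end{theorem}

This contains \cite[Thm.~2.3]{ES25}, where the left-hand side
of~\eqref{eq:main} is just $\EE(\tau)$ and the right-hand side
of~\eqref{eq:main.diss} has the additional summand $2K\ee^{-\tau/2}$. The
companion result \cite[Thm.~2.4]{ES25} for equal limits is obtained along the
way. For vacuum at infinity it requires
\begin{equation}\label{eq:vacuum}
z\pp'(z)\leq c_0\,\pp(z)\ \text{ for some $c_0>0$ and all $z>0$},\qquad
\int_0^1\frac{\pp(z)}{z^2}\dd z<\infty .
\end{equation}

\begin{theorem}\label{thm:equal}
Let $\alpha\geq0$, and let either $\rho_+=\rho_->0$, or $\rho_+=\rho_-=0$
with $\pp$ subject to~\eqref{eq:vacuum}. Every weak solution with
$\EE_0<\infty$ for which~\ref{E1} or~\ref{E2} holds satisfies
\[
\int_\tau^\infty\damp\dd\tau'\leq\EE(\tau)\leq\ee^{-\tau/2}\EE_0
\qquad\text{for a.a. }\tau>0 .
\]
\end{theorem}

\section{Relative entropy inequality}\label{sec:relent}

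We first reduce~\ref{E1} to~\ref{E2} and then move the reference state
in~\eqref{eq:E2} to the profile. Throughout, we write
$\eta_\infty:=\eta(\tau;\rho,n\,|\,\rho_\infty,0)$, and $\zeta$ is a smooth
nonincreasing function with $\zeta=1$ on $(-\infty,1]$ and $\zeta=0$ on
$[2,\infty)$. Constants $C$ may depend on the solution and on a finite time $T$.

\subsection{Properties of the profile}

In the setting of Theorem~\ref{thm:main}, define
\[
v:=\frac{n^*}{\rho^*},\qquad a:=\big(v-\tfrac y2\big)v_y-\tfrac12v,\qquad
S:=\sup_\R\,(-v_y),\qquad \lambda:=k(\rho^*)^{\gamma-1}=\frac{\pp'(\rho^*)}\gamma .
\]
The equations~\eqref{eq:profile} say that $\rho^*v_y=(\frac y2-v)\rho^*_y$ and
$\pp(\rho^*)_y=-\alpha\rho^*v$. Hence
\begin{equation}\label{eq:v}
h'(\rho^*)_y=-\alpha v,\qquad
\pp'(\rho^*)\,v_y=\alpha v\big(v-\tfrac y2\big),\qquad R^*=\rho^*a ,
\end{equation}
and the constants become
\begin{equation}\label{eq:constants}
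\theta=\max\{2,\gamma{-}1\}\,S,\qquad
2\mu=\big\|(3+\lambda^{-1})\,a\big\|_\infty .
\end{equation}
Since $\rho^*$ lies between $\rho_-$ and $\rho_+$, the linear equation
$n^*_y=-\frac{\alpha y}{2\pp'(\rho^*)}n^*$ shows that $n^*$ has Gaussian decay.
By~\eqref{eq:profile} and~\eqref{eq:v}, so do $\rho^*_y$, $\rho^*-\hat\rho$,
$v$, $v_y$ and $a$. As $v\not\equiv0$ vanishes at $\pm\infty$, the supremum $S$
is positive and attained. In particular, $\theta>0$.

\subsection{Solutions satisfying~\ref{E1}}

The reduction uses the classical weight on a backward cone \cite{Daf79,DiP79},
written in scaling variables.

\begin{lemma}\label{lem:E1E2}
In the settings of Theorems~\ref{thm:main} and~\ref{thm:equal},
condition~\ref{E1} implies~\ref{E2}.
\end{lemma}

\begin{proof}
Take a smooth monotone $\rho_\infty$ that equals $\hat\rho$ outside a bounded
set. The initial value of $\eta_\infty$ is integrable, because
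by~\eqref{eq:hrel} it differs from $\eta(0;\rho_0,n_0\,|\,\hat\rho,0)$ by an
integrable function with compact support. We subtract $h'(\rho_\infty)$ times
the continuity equation from~\eqref{eq:E1} and add the identity
$\LL\pp(\rho_\infty)-(\frac y2\pp(\rho_\infty))_y=-\frac y2\pp(\rho_\infty)_y$.
This gives
\begin{equation}\label{eq:local}
\LL\eta_\infty+\big(q_\infty-\tfrac y2\eta_\infty\big)_y+\alpha\rho u^2
\leq F[\rho_\infty],\qquad
q_\infty:=u\big(\eta_\infty+\pp(\rho)-\pp(\rho_\infty)\big).
\end{equation}

On $(0,T)\times\R$ we have $|q_\infty|\leq M\eta_\infty$ for some $M>0$.
Indeed, let $\rho_\pm>0$ and $\sigma:=|\rho-\rho_\infty|$. Then
$|\pp(\rho)-\pp(\rho_\infty)|\leq C\sigma$ and
$\sigma^2\leq Ch(\rho\,|\,\rho_\infty)$, by Taylor's formula for small $\sigma$
and by compactness otherwise. It remains to note that
\[
\rho_\infty|u|\sigma\leq(\rho+\sigma)|u|\sigma
\leq\rho u^2+(\rho+|u|)\sigma^2\leq C\eta_\infty .
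\]
If $\rho_\pm=0$, then~\eqref{eq:vacuum} shows that $h'(0)$ is finite,
$\pp(0)=0$, and
$\pp(\rho)\leq\int_0^\rho\frac\rho z\pp'(z)\dd z
\leq c_0\rho\int_0^\rho\pp(z)z^{-2}\dd z=c_0h(\rho\,|\,0)$,
which again gives the bound.

Now set $\chi_\delta:=\zeta\big(\delta\ee^{\tau/2}(|y|+2M)\big)$, which is
smooth on $[0,T]\times\R$ for small $\delta>0$. Then
\[
\eta_\infty\big(\partial_\tau-\tfrac y2\partial_y\big)\chi_\delta
+q_\infty\partial_y\chi_\delta
=\delta\ee^{\tau/2}\,\zeta'\cdot\big(M\eta_\infty+q_\infty\operatorname{sgn}y\big)\leq0 .
\]
Testing~\eqref{eq:local} with $\varphi\chi_\delta$, where
$0\leq\varphi\in C_c^\infty([0,T))$, therefore yields
\[
\iint\chi_\delta\big((\tfrac12\varphi-\varphi')\eta_\infty+\alpha\varphi\rho u^2\big)\dd y\dd\tau
\leq\varphi(0)\int_\R\eta_\infty|_{\tau=0}\dd y
+\iint\varphi\chi_\delta F[\rho_\infty]\dd y\dd\tau .
\]
As $\delta\searrow0$ we have $\chi_\delta\nearrow1$, and the right-hand side
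converges since $F[\rho_\infty]$ has compact support in $y$. For nonincreasing
$\varphi$, monotone convergence shows that $\varphi\eta_\infty$ is integrable.
Thus $\eta_\infty$ and $\rho u^2$ belong to $L^1((0,T)\times\R)$ for every $T$.
For general $\varphi$, dominated convergence now gives~\eqref{eq:E2}.
\end{proof}

\subsection{Solutions satisfying~\ref{E2}}

From now on we may assume~\ref{E2}. For $\phi\in C^1_c(\R)$, the
equations~\eqref{eq:Euler} give
\begin{align}
\LL\int_\R\phi\rho\dd y&=\int_\R\phi_y\,\rho\big(u-\tfrac y2\big)\dd y,
\label{eq:mass}\\
\frac{\mathrm d}{\mathrm d\tau}\int_\R\phi n\dd y
&=\int_\R\phi_y\,n\big(u-\tfrac y2\big)+\ee^\tau\big(\phi_y\pp(\rho)-\alpha\phi n\big)\dd y .
\label{eq:momentum}
\end{align}
The next lemma is the only passage to the limit that is still needed.

\begin{lemma}\label{lem:test}
In the setting of Theorem~\ref{thm:main}, the identities~\eqref{eq:mass}
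and~\eqref{eq:momentum} hold, with absolutely convergent integrals, for all
$\phi\in C^1(\R)$ with $|\phi|+|\phi_y|\leq C\ee^{-|y|}$.
\end{lemma}

\begin{proof}
Let $\ol\rho\in\{\rho_\infty,\hat\rho\}$. Since $h'(\ol\rho)$ is bounded and $h$
is superlinear, \eqref{eq:hrel} gives
$h(z\,|\,\ol\rho)\geq\frac12h(z)\geq C^{-1}(z+\pp(z))$ for large $z$. Together
with $2|n|\leq\rho+\rho u^2$, this shows
\[
\rho+|n|+\rho u^2+\pp(\rho)\leq C\big(1+\eta(\tau;\rho,n\,|\,\ol\rho,0)\big)
\qquad\text{for }0\leq\tau\leq T .
\]
So the left-hand side belongs to $(L^1+L^\infty)((0,T)\times\R)$, and
$\rho_0,n_0\in(L^1+L^\infty)(\R)$. Insert $\phi(y)\zeta(\delta|y|)$ into the
weak forms of~\eqref{eq:mass} and~\eqref{eq:momentum}. For $\delta\leq1$, each
integrand is bounded by $(1+|y|)\ee^{-|y|}$ times a fixed function in
$L^1+L^\infty$. Dominated convergence allows us to let $\delta\to0$.
\end{proof}

\begin{proposition}\label{prop:relent}
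In the setting of Theorem~\ref{thm:equal} we have $\LL\EE+\damp\leq0$. In the
setting of Theorem~\ref{thm:main} we have $\EE_0<\infty$,
$\EE\in L^1_\loc([0,\infty))$ and
\begin{equation}\label{eq:relent}
\LL\EE+\damp\leq\int_\R\xi\dd y,\qquad
\xi:=-v_y\big(2\kin+(\gamma{-}1)\pot\big)-\ee^{-\tau}a\rho w ,
\end{equation}
where $w:=u-v$, $\kin:=\frac12\ee^{-\tau}\rho w^2$ and $\pot:=h(\rho\,|\,\rho^*)$.
\end{proposition}

\begin{proof}
We first change the reference density. By~\eqref{eq:hrel},
\[
\eta(\tau;\rho,n\,|\,\rho^*,0)=\eta_\infty+\phi\rho+\psi,\qquad
\phi:=h'(\rho_\infty)-h'(\rho^*),\quad\psi:=\pp(\rho^*)-\pp(\rho_\infty).
\]
The functions $\phi,\psi$ have compact support if $\rho_+=\rho_-$, and they
decay as in Lemma~\ref{lem:test} otherwise. From~\eqref{eq:mass}, an
integration by parts and~\eqref{eq:F} we get
\[
\LL\int_\R\phi\rho+\psi\dd y
=\int_\R\phi_y\big(n-\tfrac y2\rho\big)-\tfrac y2\psi_y\dd y
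=\int_\R F[\rho^*]-F[\rho_\infty]\dd y .
\]
Adding this to~\eqref{eq:E2} gives
\begin{equation}\label{eq:step1}
\LL\,\EE(\tau;\rho,n\,|\,\rho^*,0)\leq\int_\R F[\rho^*]-\alpha\rho u^2\dd y .
\end{equation}
For $\rho_+=\rho_-$ we have $F[\rho^*]=0$, and the first assertion is proved.

For $\rho_+\neq\rho_-$ we also change the reference velocity, using
\[
\kin+\pot=\eta(\tau;\rho,n\,|\,\rho^*,0)+\ee^{-\tau}\big(\tfrac12v^2\rho-vn\big).
\]
By Lemma~\ref{lem:test}, both affine corrections are integrable at $\tau=0$ and
over $(0,T)\times\R$. Hence $\EE_0<\infty$ and $\EE\in L^1_\loc([0,\infty))$.
We take $\frac12v^2$ in~\eqref{eq:mass} and $v$ in~\eqref{eq:momentum}. Since
$(u-\frac y2)v_y-\frac12v=wv_y+a$, the result is
\begin{equation}\label{eq:step2}
\LL\int_\R\ee^{-\tau}\big(\tfrac12v^2\rho-vn\big)\dd y
=\int_\R-\ee^{-\tau}\rho w\,(wv_y+a)+\alpha vn-v_y\pp(\rho)\dd y .
\end{equation}
Now add~\eqref{eq:step1} and~\eqref{eq:step2}. By~\eqref{eq:v} we have
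$F[\rho^*]=\alpha vn-\alpha v\frac y2(\rho-\rho^*)$, so the terms on the right
that carry no factor $\ee^{-\tau}$ sum to
\begin{multline*}
-\alpha\rho w^2+\alpha v\big(v-\tfrac y2\big)(\rho-\rho^*)+\alpha\rho^*v^2-v_y\pp(\rho)\\
=-\alpha\rho w^2-v_y\big[\pp(\rho)-\pp(\rho^*)-\pp'(\rho^*)(\rho-\rho^*)\big]
-\big(v\,\pp(\rho^*)\big)_y .
\end{multline*}
Here we used~\eqref{eq:v} and $\pp(\rho^*)_y=-\alpha\rho^*v$. The square bracket
equals $(\gamma{-}1)\pot$, and the last term has integral zero. This
proves~\eqref{eq:relent}.
\end{proof}

\section{Convergence towards the profile}\label{sec:conv}

\subsection{Equal limits at spatial infinity}

\begin{proof}[Proof of Theorem~\ref{thm:equal}]
Proposition~\ref{prop:relent} gives $\EE'+\damp\leq0$ and $\LL\EE\leq0$.
Integrate the first inequality, and apply~\eqref{eq:Gronwall} to the second.
\end{proof}

\subsection{Distinct limits at spatial infinity}

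We work in the setting of Theorem~\ref{thm:main} and estimate $\xi$ pointwise.
The density is controlled by
\begin{equation}\label{eq:Young}
\nu\rho\leq\frac{\pot}{\gamma\lambda}+(\ee^\nu-1)\rho^*
\qquad\text{for all }\nu>0 .
\end{equation}
This is obvious if $\rho\leq\rho^*$. If $r:=\rho/\rho^*>1$, then
$\pot\geq\gamma\lambda\rho^*(r\log r-r+1)$, because
$h''(z)\geq\gamma\lambda/z$ for $z\geq\rho^*$. So~\eqref{eq:Young} follows from
Young's inequality $\nu r\leq r\log r-r+\ee^\nu$.

\begin{lemma}\label{lem:basic}
We have
$\xi\leq(\theta+\mu\ee^{-\tau/2})(\kin+\pot)+\ee^{-\tau/2}|R^*|$.
\end{lemma}

\begin{proof}
By~\eqref{eq:Young} with $\nu=1$,
\[
\ee^{-\tau/2}\rho|w|\leq\kin+\tfrac12\rho\leq\kin+\tfrac1{2\lambda}\pot+\rho^* .
\]
Multiply by $\ee^{-\tau/2}|a|$, and use $-v_y\leq S$ and~\eqref{eq:constants}.
\end{proof}

\begin{remark}
Since $\LL\ee^{-\tau/2}=0$, the function $Z$ from~\eqref{eq:main} satisfies
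$\LL Z=\LL\EE\leq(\theta+\mu\ee^{-\tau/2})Z$ by Lemma~\ref{lem:basic}.
By~\eqref{eq:Gronwall}, this already proves~\eqref{eq:main} with the prefactor
$\ee^{2\mu}$ that the argument in~\cite{ES25} provides.
\end{remark}

To reach $\ee^{\mu/2}$, we have to replace $\mu$ by $\mu/4$ in this
differential inequality. Friction will pay for part of the difference, so we
need a lower bound for $\alpha$.

\begin{lemma}\label{lem:cubic}
We have $S^3\leq\frac43\alpha\mu^2$. In particular, $\mu>0$.
\end{lemma}

\begin{proof}
At a maximum point of $|v|$ we have $a=-v/2$. Hence
$\frac12\|v\|_\infty\leq\|a\|_\infty\leq\frac23\mu$. We differentiate the second
identity in~\eqref{eq:v} and use $\pp'(\rho^*)_y=-(\gamma{-}1)\alpha v$ to
obtain\footnote{Equivalently, $\alpha R^*=\gamma(\pp(\rho^*)v_y)_y$. This
reflects the known link between the porous medium equation and pressureless
viscous flow, see~\cite{HZ16}.}
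\[
\pp'(\rho^*)v_{yy}=\alpha(a+\gamma vv_y).
\]
At a minimum point of $v_y$ this gives $a=\gamma Sv$. Multiplying the second
identity in~\eqref{eq:v} by $\gamma Sv_y$, we find
$\gamma^2\lambda S^3=\alpha a(a+\frac12v)$ at that point.
By~\eqref{eq:constants},
\[
S^3\leq\alpha\frac{|a|}\lambda\Big(|a|+\frac{2\mu}3\Big)
\leq\frac\alpha3\big(2\mu-3|a|\big)\big(2\mu+3|a|\big)\leq\frac43\alpha\mu^2 .
\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:refined}
With $g:=\frac\mu4\ee^{-\tau/2}$ we have
\[
\xi\leq\alpha\rho w^2+(\theta+g)\Big(\kin+\pot+\frac{\ee^{-\tau/2}}\theta|R^*|\Big).
\]
\end{lemma}

\begin{proof}
We may assume $b:=\ee^{-\tau/2}|a|>0$. We repeat the proof of
Lemma~\ref{lem:basic} with the weights
\[
\vartheta:=\min\{\theta,2g\},\qquad A:=g+\tfrac16(\theta-\vartheta),\qquad
B:=g+\vartheta,\qquad\nu:=\frac{b^2}{2AB\lambda}.
\]
Since $\ee^{-\tau}|a|\rho|w|\leq A\kin+B\lambda\nu\rho$,
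inequality~\eqref{eq:Young} yields
\begin{equation}\label{eq:three}
\xi\leq(2S+A)\,\kin+\Big((\gamma{-}1)S+\frac B\gamma\Big)\pot
+\frac b{2A}\,\frac{\ee^\nu-1}\nu\;\ee^{-\tau/2}|R^*| .
\end{equation}
As $\alpha\rho w^2=2\alpha\ee^\tau\kin$, it suffices to bound the three
coefficients by $\theta+g+2\alpha\ee^\tau$, by $\theta+g$ and by
$(\theta+g)/\theta$, respectively.

\emph{First coefficient.} Lemma~\ref{lem:cubic} and $\mu^2=16g^2\ee^\tau$ give
$g^2[S-g]_+\leq\frac4{27}S^3\leq6\alpha\ee^\tau g^2$. Since $\theta\geq2S$,
\[
A-g=\tfrac16[\theta-2g]_+\leq\theta-2S+\tfrac13[S-g]_+\leq\theta-2S+2\alpha\ee^\tau .
\]

\emph{Second coefficient.} For $\gamma\geq3$ use $(\gamma{-}1)S=\theta$ and
$B\leq3g$. For $\gamma\leq3$ we have $S=\theta/2$, and the convex function
$z\mapsto(z{-}1)\theta/2+B/z$ is at most $\theta+g$ at $z=1$ and at $z=3$,
hence also at $z=\gamma$.

\emph{Third coefficient.} Put $\kappa:=\sqrt3-1$ and $s:=\frac34b$.
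By~\eqref{eq:constants} we have $b/\lambda\leq4(2g-s)$, so that $s\leq2g$ and
$3\nu\leq8s(2g-s)/(AB)$. Moreover,
$\frac\theta{\theta+g}\leq\frac\vartheta B+\frac{\theta-\vartheta}{9g}$, and
therefore
\[
\frac{s(2g-s)}B+\frac{\kappa s\theta}{\theta+g}
\leq\frac{s(2g+\kappa\vartheta-s)}B+\frac{2\kappa}9(\theta-\vartheta)
\leq\frac{(g+\kappa\vartheta/2)^2}{g+\vartheta}+\frac{\theta-\vartheta}6\leq A .
\]
The last step uses $(g+\kappa\vartheta/2)^2\leq g(g+\vartheta)$, which is an
equality for $\vartheta=0$ and $\vartheta=2g$ and holds in between by
convexity. We conclude that
\begin{equation}\label{eq:nu}
8-3\nu\geq\frac{8\kappa s\theta}{A(\theta+g)}
=12\kappa\,\frac b{2A}\,\frac\theta{\theta+g}.
\end{equation}
On the other hand, the inequalities $\nu^2\geq3\nu-\frac94$ and
$\nu^3\geq3\nu-2$ give
\[
(8-3\nu)\frac{\ee^\nu-1}\nu=8+\sum_{j\geq2}\frac{8-3j}{j!}\nu^{j-1}
\leq8+\nu-\frac{\nu^2+\nu^3}6\leq8+\frac{17}{24}<12\kappa .
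\]
Combined with~\eqref{eq:nu}, this is the required bound for the third
coefficient in~\eqref{eq:three}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:E1E2}, Proposition~\ref{prop:relent} applies under either
entropy condition, and it shows $\EE_0<\infty$. Inserting
Lemma~\ref{lem:refined} into~\eqref{eq:relent} gives
\[
\LL Z=\LL\EE\leq(\theta+g)Z .
\]
Since $\int_0^\infty g\dd\tau=\mu/2$, estimate~\eqref{eq:main} follows
from~\eqref{eq:Gronwall}.

Let $\theta<\frac12$. Then~\eqref{eq:main} implies $\EE(\tau)\to0$. Inserting
Lemma~\ref{lem:basic} into~\eqref{eq:relent} gives
\[
Z'+\damp\leq\big(\theta+\mu\ee^{-\tau/2}-\tfrac12\big)\EE
+\big(1-\tfrac1{2\theta}\big)K\ee^{-\tau/2}.
\]
The right-hand side is nonpositive for $\tau\geq2\log\frac{2\mu}{1-2\theta}$.
For a.a.\ such $\tau>0$ we thus have $\int_\tau^\infty\damp\dd\tau'\leq Z(\tau)$,
and~\eqref{eq:main.diss} follows from~\eqref{eq:main}.
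\end{proof}

\end{document}
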